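\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Om}{{\Omega}}
\newcommand{\p}{{\partial}}
\newcommand{\pb}{{\mathbf p}}
\newcommand{\g}{{\mathfrak g}}

\begin{document}

\title{Monotonicity of parametrized measure models via total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ay, Jost, L\^e and Schwachh\"ofer that Markov kernels preserve the $k$-integrability of parametrized measure models and do not increase the $L^k$-norm of the logarithmic derivative, together with its cases of equality. The proof writes the $k$th power of the logarithmic derivative as an integral of positive parts of signed measures which depend linearly on the model. This one formula gives both the monotonicity and the continuity required by $k$-integrability. Sample spaces and kernels are arbitrary, and the parameter manifold may be infinite dimensional.
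\end{abstract}

\noindent {\em MSC2010: 53C99, 62B05}

\noindent {\em Keywords: Fisher metric, Markov kernel, total variation, sufficient statistic, monotonicity}

\section{Introduction}\label{sec:intro}

A basic principle of information geometry says that processing data cannot increase the Fisher metric of a family of measures, see for example \cite{AN2000}. Ay, Jost, L\^e and Schwachh\"ofer \cite{AJLS} formulated this principle for \emph{parametrized measure models}, that is, for $C^1$-maps $\pb$ from a Banach manifold $M$ to the finite measures on a measurable space $\Om$. The null sets of $\pb(\xi)$ may vary with $\xi$. Their main result \cite[Theorems 5.1 and 5.2]{AJLS} states that if $\pb$ is $k$-integrable and $K$ is a Markov kernel, then $\pb' := K_*\pb$ is $k$-integrable and
\begin{equation}\label{eq:intro}
\|\p_V \log \pb'(\xi)\|_k \leq \|\p_V \log \pb(\xi)\|_k .
\end{equation}
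It also describes when equality holds for congruent kernels and for statistics. Since $k$-integrability includes the continuity of the map $V \mapsto \p_V\log\pb(\xi)\,\pb(\xi)^{1/k}$, the theorem comprises an estimate at each point of $M$ and a continuity statement.

In \cite{AJLS}, the estimate is obtained by factoring $K$ through $\Om\times\Om'$ into a congruent kernel and a statistic. The first factor is treated by classifying congruent embeddings, the second by H\"older's inequality and approximation by bounded functions. Alternatively, one can apply the conditional Jensen inequality on $\Om\times\Om'$. For $f$-divergences, Sayer and Williamson \cite{SW} recently avoided the product space by combining Jensen's inequality with a supremum over finite partitions.

These arguments work at a fixed parameter, and the proof of \cite[Theorem 5.1]{AJLS} does not address the continuity statement. For the latter one has to compare conditional expectations with respect to different, possibly inequivalent measures. For $k=2$, the related fact that statistics preserve differentiability in quadratic mean is classical; Pollard \cite{Pollard} gives a proof by conditional variances and an account of its history. Jost, L\^e and Schwachh\"ofer \cite[Theorem 2.7]{JLS} reduce the continuity of the above map to that of its norm, using weak convergence and the Radon--Riesz theorem.

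Our purpose is to replace all these steps by a single formula. For $k>1$,
\begin{equation}\label{eq:intro2}
\bigl(\p_V\log\pb(\xi)\bigr)_+^k\;\pb(\xi) = k(k-1)\int_0^\infty \bigl(d_\xi\pb(V)-t\,\pb(\xi)\bigr)_+\; t^{k-2}\,dt .
\end{equation}
The right hand side involves no division by $\pb(\xi)$. The mass of its integrand does not increase under $K_*$, which gives (\ref{eq:intro}). The integrand is also continuous in $V$, so that Fatou's lemma in the variable $t$ gives the continuity statement. No product space, conditional expectation, approximation or weak convergence is needed, and varying null sets require no attention.

Representing a convex function by the functions $(x-t)_+$ is an old idea, which goes back at least to Hardy, Littlewood and P\'olya \cite{HLP}. It was applied to $L^1$-contractions by Brezis and Strauss \cite{BS}, and it underlies the proofs of the data processing inequality by Liese and Vajda \cite{LV} and Frenkel \cite{Frenkel}. Comparing pairs of measures by the norms of their linear combinations is standard in the comparison of experiments \cite{Torgersen}. Our Proposition~\ref{prop:main} is this known argument, and our use of Fatou's lemma is that of Pratt \cite{Pratt}. What appears to be new is to read (\ref{eq:intro2}) as an identity between measures and to deduce the preservation of $k$-integrability from it.

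Section~\ref{sec:measures} contains the integral formula and the estimate for a single pair of measures. Section~\ref{sec:models} recalls the definitions concerning models, and Section~\ref{sec:suff} proves the theorem. No result from the works cited above is used in the proofs.

\section{Measures, their powers and Markov kernels}\label{sec:measures}

\subsection{Signed measures and roots of measures}

Let $\Om$ be a measurable space. We write $\Pp(\Om)\subset\Mm(\Om)\subset\Ss(\Om)$ for the sets of probability measures, finite measures and finite signed measures on $\Om$, and $\|\cdot\|$ for the total variation norm. The positive part $\sigma_+$ of $\sigma\in\Ss(\Om)$ satisfies $\|\sigma_+\|=\sup_A\sigma(A)$, and $(\phi\mu)_+=\phi_+\mu$ for $\mu\in\Mm(\Om)$ and $\phi\in L^1(\Om,\mu)$. Here $x_+:=\max(x,0)$, and $x_+^k$ stands for $(x_+)^k$.

For $k\geq1$, the space $\Ss^{1/k}(\Om)$ consists of the expressions $\phi\mu^{1/k}$ with $\mu\in\Mm(\Om)$ and $\phi\in L^k(\Om,\mu)$, where $\phi\mu^{1/k}$ is identified with $\phi\,(d\mu/d\lambda)^{1/k}\lambda^{1/k}$ whenever $\lambda\in\Mm(\Om)$ dominates $\mu$. Two elements are added by writing them over a common $\lambda$, and the norm is $\|\phi\mu^{1/k}\|_k:=\|\phi\|_{L^k(\Om,\mu)}$.

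We have $|a_+-b_+|\leq|a-b|$ for $a,b\in\R$ and $|a^{1/k}-b^{1/k}|^k\leq|a-b|$ for $a,b\geq0$. Applied to densities, this shows that positive parts and roots are continuous:
\begin{equation}\label{eq:cont}
\|\sigma_+-\tau_+\|\leq\|\sigma-\tau\|, \qquad \|\mu_1^{1/k}-\mu_2^{1/k}\|_k^k\leq\|\mu_1-\mu_2\|
\end{equation}
for $\sigma,\tau\in\Ss(\Om)$ and $\mu_1,\mu_2\in\Mm(\Om)$.

\subsection{Markov kernels}

\begin{definition}[Markov kernel]
A \emph{Markov kernel} is a map $K:\Om\to\Pp(\Om')$ such that $K(\omega;A'):=K(\omega)(A')$ is measurable in $\omega$ for every measurable $A'\subset\Om'$. It induces the linear map
\[
K_*:\Ss(\Om)\longrightarrow\Ss(\Om'),\qquad K_*\sigma(A'):=\int_\Om K(\omega;A')\,d\sigma(\omega).
\]
A \emph{statistic} is a measurable map $\kappa:\Om\to\Om'$. It is regarded as the kernel $\omega\mapsto\delta^{\kappa(\omega)}$, and we put $\kappa^*\phi':=\phi'\circ\kappa$ for functions $\phi'$ on $\Om'$. A kernel $K:\Om\to\Pp(\Om')$ is \emph{congruent} if there is a statistic $\rho:\Om'\to\Om$ with $\rho_*K(\omega)=\delta^\omega$ for all $\omega\in\Om$.
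\end{definition}

Since $0\leq K(\omega;A')\leq1$, we have $K_*\sigma(A')\leq\|\sigma_+\|$ for every $A'$, that is,
\begin{equation}\label{eq:contract}
\|(K_*\sigma)_+\|\leq\|\sigma_+\|\qquad\mbox{for all }\sigma\in\Ss(\Om).
\end{equation}
In particular, $K_*$ is bounded and maps $\Mm(\Om)$ to $\Mm(\Om')$.

\subsection{An integral formula for powers of densities}

Let $w_k$ be the measure $k(k-1)t^{k-2}\,dt$ on $[0,\infty)$ if $k>1$, and let $w_1$ be the Dirac measure at $0$. Direct integration gives $x_+^k=\int(x-t)_+\,dw_k(t)$ for all $x\in\R$. Hence, if $\mu\in\Mm(\Om)$ and $\nu=\phi\mu\in\Ss(\Om)$, Tonelli's theorem yields
\begin{equation}\label{eq:formula}
\int_A\phi_+^k\,d\mu=\int(\nu-t\mu)_+(A)\,dw_k(t)\qquad\mbox{for all measurable }A\subset\Om.
\end{equation}
Taking $A=\Om$ and adding the formulas for $\phi$ and $-\phi$, we get
\begin{equation}\label{eq:norm}
\|\phi\|_k^k=\int H_t(\mu,\nu)\,dw_k(t),\qquad\mbox{where}\quad H_t(\mu,\nu):=\|(\nu-t\mu)_+\|+\|(-\nu-t\mu)_+\|.
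\end{equation}
Both identities hold in $[0,\infty]$. By (\ref{eq:cont}), $H_t(\mu,\nu)$ is continuous in $(t,\mu,\nu)$.

\begin{proposition}\label{prop:main}
Let $K:\Om\to\Pp(\Om')$ be a Markov kernel, $\mu\in\Mm(\Om)$, and $\nu=\phi\mu$ with $\phi\in L^k(\Om,\mu)$, $k\geq1$. Put $\mu':=K_*\mu$ and $\nu':=K_*\nu$, and write $\nu'=\phi'\mu'$. Then
\begin{equation}\label{eq:H}
H_t(\mu',\nu')\leq H_t(\mu,\nu)\qquad\mbox{for all }t\geq0,
\end{equation}
and $\|\phi'\|_k\leq\|\phi\|_k$. If $k>1$, then $\|\phi'\|_k=\|\phi\|_k$ iff equality holds in (\ref{eq:H}) for all $t\geq0$.
\end{proposition}

\begin{proof}
The density $\phi'$ exists because $\mu'(A')=0$ forces $K(\cdot\,;A')=0$ $\mu$-a.e., and so $\nu'(A')=0$. Applying (\ref{eq:contract}) to $\sigma=\pm\nu-t\mu$ gives (\ref{eq:H}), and integrating it gives $\|\phi'\|_k\leq\|\phi\|_k$ by (\ref{eq:norm}). The last claim holds since both sides of (\ref{eq:H}) are continuous in $t$ and, for $k>1$, $w_k$ has a positive density on $(0,\infty)$.
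\end{proof}

\section{Models and $k$-integrability}\label{sec:models}

The notions of this section are those of \cite[Section 4]{AJLS}.

\begin{definition}[Parametrized measure model]
A \emph{parametrized measure model} $(M,\Om,\pb)$ consists of a Banach manifold $M$, a measurable space $\Om$, and a map $\pb:M\to\Mm(\Om)$ which is $C^1$ as a map into $\Ss(\Om)$.
\end{definition}

If $\pb(\xi)(A)=0$, then the function $\eta\mapsto\pb(\eta)(A)$ is minimal at $\xi$, so that $d_\xi\pb(V)(A)=0$ for all $V\in T_\xi M$. Thus the \emph{logarithmic derivative} $\p_V\log\pb(\xi)\in L^1(\Om,\pb(\xi))$ can be defined by
\[
d_\xi\pb(V)=\p_V\log\pb(\xi)\;\pb(\xi).
\]

\begin{definition}[$k$-integrability, cf. {\cite[Definition 4.4]{AJLS}}]\label{def:kint}
Let $k\geq1$. The model is \emph{$k$-integrable} if $\p_V\log\pb(\xi)\in L^k(\Om,\pb(\xi))$ for all $\xi\in M$ and $V\in T_\xi M$, and the map
\[
d\pb^{1/k}:TM\longrightarrow\Ss^{1/k}(\Om),\qquad V\longmapsto\frac1k\,\p_V\log\pb(\xi)\;\pb(\xi)^{1/k}
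\]
is continuous.
\end{definition}

In \cite{AJLS} this map also records the base point $\pb(\xi)^{1/k}$, which is always continuous by (\ref{eq:cont}). For a $k$-integrable model and an integer $1\leq n\leq k$, the \emph{canonical $n$-tensor} is
\[
\tau^n(V_1,\ldots,V_n):=\int_\Om\p_{V_1}\log\pb(\xi)\cdots\p_{V_n}\log\pb(\xi)\,d\pb(\xi).
\]
The \emph{Fisher metric} is $\g:=\tau^2$, and the \emph{Amari--Chentsov tensor} is $\tau^3$.

\begin{example}
Let $\Om$ be a point, $M=\R$ and $\pb(\xi)=\xi^2$. Then $\|\p_\xi\log\pb(\xi)\|_2$ equals $2$ for $\xi\neq0$ and $0$ for $\xi=0$. So a bound on this norm, such as (\ref{eq:intro}), does not by itself give $k$-integrability.
\end{example}

\section{Monotonicity and sufficient statistics}\label{sec:suff}

Let $(M,\Om,\pb)$ be a parametrized measure model and $K:\Om\to\Pp(\Om')$ a Markov kernel. As $K_*$ is bounded and linear, $\pb':=K_*\pb$ defines a parametrized measure model $(M,\Om',\pb')$ with $d_\xi\pb'(V)=K_*d_\xi\pb(V)$. For $V\in T_\xi M$ we abbreviate
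\[
\phi_V:=\p_V\log\pb(\xi),\qquad\phi'_V:=\p_V\log\pb'(\xi),\qquad H_t(V):=H_t\bigl(\pb(\xi),d_\xi\pb(V)\bigr).
\]
Norms of $\phi_V$ and $\phi'_V$ refer to the measures $\pb(\xi)$ and $\pb'(\xi)$, respectively.

\begin{theorem}[cf. {\cite[Theorem 5.1]{AJLS}}]\label{thm:main}
Suppose that $(M,\Om,\pb)$ is $k$-integrable for some $k\geq1$. Then $(M,\Om',\pb')$ is $k$-integrable, and
\begin{equation}\label{eq:main}
\|\phi'_V\|_k\leq\|\phi_V\|_k\qquad\mbox{for all }V\in TM.
\end{equation}
Moreover, for each $V\in T_\xi M$ the following hold.
\begin{enumerate}
\item[(1)] If $K$ is congruent, then (\ref{eq:main}) is an equality.
\item[(2)] If $K$ is a statistic $\kappa$ and $k>1$, then (\ref{eq:main}) is an equality iff $\phi_V=\kappa^*\phi'_V$ holds $\pb(\xi)$-a.e.
\item[(3)] For any $K$, if (\ref{eq:main}) is an equality for one $k>1$ for which the model is $k$-integrable, then it is an equality for all such $k$.
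\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:main} with $\mu=\pb(\xi)$ and $\nu=d_\xi\pb(V)$ gives (\ref{eq:main}). It also gives (3), since its criterion for equality does not involve $k$.

\smallskip
\emph{Continuity.} Consider the finite measures
\[
P(V):=(\phi'_V)_+^k\,\pb'(\xi),\qquad\sigma_t(V):=\bigl(d_\xi\pb'(V)-t\,\pb'(\xi)\bigr)_+ .
\]
Since $k\,d\pb'^{\,1/k}(V)=P(V)^{1/k}-P(-V)^{1/k}$, it suffices by (\ref{eq:cont}) to show that $P:TM\to\Ss(\Om')$ is continuous. Let $V_n\to V$ in $TM$ and $D_n(t):=\|\sigma_t(V_n)-\sigma_t(V)\|$. By (\ref{eq:formula}), $P(V)(A')=\int\sigma_t(V)(A')\,dw_k(t)$, and likewise for $V_n$. Summing over finite partitions of $\Om'$, we obtain
\[
\|P(V_n)-P(V)\|\leq\int D_n\,dw_k .
\]
For fixed $t$ we have $D_n(t)\to0$ and $H_t(V_n)\to H_t(V)$ by (\ref{eq:cont}), because $\pb$ and $\pb'$ are $C^1$. Also $D_n(t)\leq H_t(V_n)+H_t(V)$ by (\ref{eq:H}). Hence Fatou's lemma and (\ref{eq:norm}) give
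\[
2\|\phi_V\|_k^k\leq\liminf_{n\to\infty}\int\bigl(H_t(V_n)+H_t(V)-D_n(t)\bigr)\,dw_k(t)=2\|\phi_V\|_k^k-\limsup_{n\to\infty}\int D_n\,dw_k ,
\]
where we used that $\|\phi_{V_n}\|_k\to\|\phi_V\|_k<\infty$ by the $k$-integrability of $\pb$. Thus $\int D_n\,dw_k\to0$, and $\pb'$ is $k$-integrable.

\smallskip
\emph{Proof of (1).} If $\rho_*K(\omega)=\delta^\omega$ for all $\omega$, then $\rho_*K_*\sigma(A)=\int K(\omega;\rho^{-1}A)\,d\sigma(\omega)=\sigma(A)$ for all $\sigma$ and $A$. So $\pb=\rho_*\pb'$, and Proposition~\ref{prop:main} for $\rho$ gives the inequality opposite to (\ref{eq:main}).

\smallskip
\emph{Proof of (2).} Let $\mu:=\pb(\xi)$ and $\psi:=\kappa^*\phi'_V$. By change of variables, $\|\psi\|_k=\|\phi'_V\|_k$ and $\kappa_*(\psi\mu)=\phi'_V\,\kappa_*\mu$. The first identity shows that $\phi_V=\psi$ implies equality in (\ref{eq:main}). By the second, $\kappa_*$ maps $\frac12(\phi_V+\psi)\mu$ to $\phi'_V\,\kappa_*\mu$. So if (\ref{eq:main}) is an equality, Proposition~\ref{prop:main} yields
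\[
\int_\Om\Bigl|\frac{\phi_V+\psi}2\Bigr|^k\,d\mu\geq\|\phi'_V\|_k^k=\int_\Om\frac{|\phi_V|^k+|\psi|^k}2\,d\mu .
\]
As $x\mapsto|x|^k$ is strictly convex, $\phi_V=\psi$ holds $\mu$-a.e.
\end{proof}

\begin{theorem}[Monotonicity theorem, cf. {\cite[Theorem 5.2]{AJLS}}]
If $(M,\Om,\pb)$ is $k$-integrable for some $k\geq2$, then the Fisher metrics $\g$ of $\pb$ and $\g'$ of $\pb'$ satisfy $\g(V,V)\geq\g'(V,V)$ for all $V\in TM$.
\end{theorem}

\begin{proof}
As $\pb(\xi)$ is finite, $\phi_V\in L^2(\Om,\pb(\xi))$. Apply Proposition~\ref{prop:main} with exponent $2$.
\end{proof}

\begin{remark}
Of the $k$-integrability of $\pb$, the proof of Theorem~\ref{thm:main} uses only that $V\mapsto\|\phi_V\|_k$ is finite and continuous. Taking for $K$ the identity, we recover the result of \cite[Theorem 2.7]{JLS} that this condition is equivalent to Definition~\ref{def:kint}.
\end{remark}

Following \cite[Definition 5.2]{AJLS}, we call $K$ \emph{sufficient} for a $k$-integrable model, $k>1$, if (\ref{eq:main}) is an equality for all $V$. Part (3) of Theorem~\ref{thm:main}, which is stated in \cite[Theorem 5.1]{AJLS} for statistics, shows that this notion is independent of $k$ for every Markov kernel. The invariance of the canonical tensors follows from the same formula.

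\begin{corollary}
Let $K$ be sufficient for a $k$-integrable model $(M,\Om,\pb)$, $k>1$. Then $\pb$ and $\pb'$ have the same canonical $n$-tensor for every $n\leq k$. In particular, $K$ preserves the Fisher metric if $k\geq2$ and the Amari--Chentsov tensor if $k\geq3$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:main}, (\ref{eq:H}) is an equality for all $t\geq0$, and hence so are the two instances of (\ref{eq:contract}) of which it is the sum. Now (\ref{eq:formula}) with exponent $n$ gives $\int(\pm\phi_V)_+^n\,d\pb(\xi)=\int(\pm\phi'_V)_+^n\,d\pb'(\xi)$ for both signs. Since $x^n=x_+^n+(-1)^n(-x)_+^n$, the two symmetric tensors agree on $(V,\ldots,V)$ for all $V$, and therefore they coincide.
\end{proof}

\end{document}
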